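\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\TT{\mathbb{T}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\ft{\mathfrak{t}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\Yn{Y^{\rm n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Poisson Pfaffians, Frobenius splittings and $\TT$-leaves]{On the Frobenius splittings defined by Poisson Pfaffians and their compatibly split subvarieties}
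\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complex $\TT$-Poisson variety with a Poisson $\TT$-Pfaffian $\sigma$. We first prove that if $X$ has finitely many $\TT$-leaves and $\sigma^{p-1}$ splits $X$ modulo a large prime $p$, then the compatibly split subvarieties are exactly the closures of the $\TT$-leaves. This is the converse of a theorem of Peng and Yu. We then determine when $\sigma^{p-1}$ is a splitting. For $X$ Fano, this happens for a dense set of primes if and only if the divisor of $\sigma$ has normal crossings outside codimension three, and the large primes that occur are the common ordinary primes of finitely many elliptic curves. If moreover there are finitely many $\TT$-leaves, then all large primes occur.
\end{abstract}
\maketitle

\section{Introduction and statements of results}

\subsection{Introduction}
Let $\TT$ be an algebraic torus, possibly trivial, with Lie algebra $\ft$. In this paper a \emph{$\TT$-Poisson variety} is a smooth connected quasi-projective complex variety $X$ with a $\TT$-action and a $\TT$-invariant Poisson structure $\pi$. Its \emph{$\TT$-leaves} are the $\TT$-orbits of its symplectic leaves \cite{LM}. Let $2r$ be the rank of $\pi$, and let $\partial_h$ be the vector field generated by $h\in\ft$. A \emph{Poisson $\TT$-Pfaffian} is a non-zero anti-canonical section of the form
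\[
\sigma=\pi^{r}\wedge\partial_{h_1}\wedge\dots\wedge\partial_{h_l}.
\]
It exists exactly when there is an open $\TT$-leaf, and it is then unique up to a scalar. We denote its zero divisor by $D$.

In characteristic $p$, the section $\sigma^{p-1}$ defines a map $\phi_\sigma\colon F_*\cO_X\to\cO_X$. Following Peng and Yu \cite{PY}, we say that $\sigma$ is \emph{Frobenius} if $\phi_\sigma$ is a Frobenius splitting after rescaling $\sigma$. By computing in Poisson CGL coordinates, they proved that the Pfaffians of the standard Poisson structures on Bott--Samelson varieties, $G/B$ and $G/U$ are Frobenius. They also proved that the subvarieties compatibly split by a Frobenius Pfaffian are $\TT$-Poisson \cite[Theorem D]{PY}. Two questions remain. Is every $\TT$-leaf closure compatibly split? And which Pfaffians are Frobenius, when no special coordinates are given?

Answers were known in particular families. For flag varieties, the compatibly split subvarieties of the standard splitting were found by Hague \cite{Ha} and by Knutson, Lam and Speyer \cite{KLS}. They are the projected Richardson varieties, which are also the $\TT$-leaf closures. For moduli spaces over a Poisson surface, Peng \cite{Pe} recently reduced the splitting problem for a related anti-canonical section to the same problem on the surface.

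The second question is also an instance of a general conjecture. Frobenius splitting modulo a large prime forces a pair to be log canonical \cite{HW}. Conversely, a projective log canonical Calabi--Yau pair is expected to be Frobenius split modulo a dense set of primes; see \cite{HW,SS} and the weak ordinarity conjecture of \cite{MS}. This is open already for abelian varieties.

We answer the first question for all $\TT$-Poisson varieties with finitely many $\TT$-leaves, and the second for all Fano varieties, both in large characteristic. In particular, the conjecture holds for the Pfaffian pairs $(X,D)$ with $X$ Fano, in every dimension.

We use the following convention. Choose a finitely generated subring $\Lambda\subset\CC$ over which the data under discussion are defined. A \emph{reduction} is a geometric fibre over a closed point of $\Spec\Lambda$. The phrases \emph{almost all reductions} and \emph{a dense set of reductions} refer to a non-empty open subset and a Zariski dense subset of $\Spec\Lambda$. For data defined over $\QQ$, they mean all but finitely many primes and infinitely many primes. Subvarieties are irreducible, and $X$ counts as a log canonical (lc) center of $(X,D)$.

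\subsection{$\TT$-leaves and compatibly split subvarieties}
Our first result does not require $X$ to be complete.

\begin{thmA}
Let $(X,\pi)$ be a $\TT$-Poisson variety with finitely many $\TT$-leaves.
\begin{enumerate}
\item If $(X,D)$ is log canonical, then its lc centers are exactly the closures of the $\TT$-leaves.
\item In almost all reductions the following holds: if $\sigma$ is Frobenius, then the subvarieties compatibly split by $\phi_\sigma$ are exactly the reductions of the $\TT$-leaf closures.
\end{enumerate}
\end{thmA}

For instance, together with \cite[Theorems B and E]{PY}, this shows that for large $p$ the compatibly split subvarieties of $G/U$ are the closures of the varieties $BuB/U\cap B_-vB/U$ with $v\le u$. Theorem A fails for singular $X$; see Example \ref{ex-sing}.

\subsection{A general criterion for Frobenius Poisson $\TT$-Pfaffians}
We now allow infinitely many $\TT$-leaves. Thus every generically symplectic Poisson structure is included, with $\TT$ trivial.

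\begin{definition}
The divisor $D$ is \emph{nodal} if it is reduced and has normal crossings outside a closed subset of codimension at least three in $X$.
\end{definition}

\begin{thmB}
Let $X$ be a projective $\TT$-Poisson variety with a Poisson $\TT$-Pfaffian. Then $(X,D)$ is log canonical if and only if $D$ is nodal.
\end{thmB}

This is a logarithmic analogue of Namikawa's observation \cite{Na} that, by Flenner's extension theorem, a symplectic form acquires no poles over a singular locus of codimension at least four.

\begin{thmC}
In the setting of Theorem B, assume that $D$ is nodal and that $H^0(X,\Omega^1_X)=H^0(X,\Omega^2_X)=0$. Then there is an abelian variety $A$, possibly zero, with the following properties.
\begin{enumerate}
\item In almost all reductions, $\sigma$ is Frobenius if and only if $A$ is ordinary.
\item Every simple isogeny factor of $A$ is a factor of the Albanese variety of a resolution of some component of $D$.
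\end{enumerate}
\end{thmC}

\subsection{Frobenius splittings of Fano $\TT$-Poisson varieties}
For Fano varieties, $A$ is so special that its ordinary primes are understood. The elliptic curves below generalize those found by Pym \cite{Py} at the codimension three singularities of log symplectic structures.

\begin{thmD}
Let $X$ be a Fano $\TT$-Poisson variety with a Poisson $\TT$-Pfaffian $\sigma$. Then $\sigma$ is Frobenius in a dense set of reductions if and only if $D$ is nodal. In that case there are elliptic curves $E_1,\dots,E_g$, with $g\ge0$, such that in almost all reductions $\sigma$ is Frobenius if and only if every $E_i$ is ordinary.
\end{thmD}

Over $\QQ$, the resulting set of primes has positive lower density. Elliptic curves do occur (Example \ref{ex-FO}), but not when there are finitely many $\TT$-leaves.

\begin{thmE}
Let $X$ be a Fano $\TT$-Poisson variety with finitely many $\TT$-leaves, and assume that $D$ is nodal. Then in almost all reductions $\sigma$ is Frobenius, and its compatibly split subvarieties are exactly the $\TT$-leaf closures.
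\end{thmE}

By \cite[\S\S1.2, 1.6]{BK}, in characteristic zero or large characteristic the $\TT$-leaf closures in Theorem E therefore have reduced intersections, and ample line bundles on any union of them have no higher cohomology.

\begin{remark}
The proofs of Theorems D and E use only that $X$ is projective, that $H^0(X,\Omega^1_X)=H^0(X,\Omega^2_X)=0$, and that $D$ supports an effective ample divisor. None of our arguments bounds the finite set of excluded primes.
\end{remark}

\section{Poisson geometry of $\TT$-leaf closures}

\subsection{Basics on $\TT$-leaves}
Write $H_f=\pi^\sharp(df)$. We call the local vector fields $H_f$ and $\partial_h$ \emph{structural}. They span the tangent spaces of the $\TT$-leaves. If there are finitely many $\TT$-leaves, these are the connected components of the loci where this span has constant dimension, so they are smooth locally closed subvarieties. A closed subvariety tangent to all structural fields is then a $\TT$-leaf closure.

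The flows of the structural fields are locally transitive on a $\TT$-leaf $S$ and preserve $\pi$. Since $[H_f,\partial_h]=-H_{\partial_hf}$, they preserve each $\partial_h$ modulo $\im\pi^\sharp$. Hence the rank $2r$ of $\pi$ at $x\in S$ and the subspace
\[
\ft_S=\{h\in\ft:\partial_h(x)\in\im\pi^\sharp_x\}
\]
do not depend on $x\in S$. We call $S$ \emph{symplectic} if $\ft_S=\ft$. Let $h_1,\dots,h_l$ be a basis of a complement to $\ft_S$, and put
\[
\sigma_S=\pi^r\wedge\partial_{h_1}\wedge\dots\wedge\partial_{h_l}\big|_S,\qquad \nu_S=\sigma_S^{-1}.
\]
Up to a scalar, $\nu_S$ is the unique volume form on $S$ preserved by the structural fields. For the open $\TT$-leaf $X\setminus D$ we write $\nu=\sigma^{-1}$. Define $1$-forms $\alpha_1,\dots,\alpha_l$ on $S$ by
\begin{equation}\label{alpha}
\alpha_i(H_f)=0,\qquad \alpha_i(\partial_{h_j})=\delta_{ij}.
\end{equation}
They are closed, because they are constant on structural fields and brackets of structural fields are Hamiltonian.

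The following standard construction is a $\TT$-mixed Poisson structure in the sense of \cite[\S2.1]{PY}.

\begin{lemma}\label{extend}
With $S$ and $h_i$ as above, equip $X\times(\CC^*)^l$ with the action of $\TT\times(\CC^*)^l$ and with
\[
\hat\pi=\pi+\sum_i\partial_{h_i}\wedge u_i\frac{\partial}{\partial u_i}.
\]
Its torus leaves are the products of the $\TT$-leaves of $X$ with $(\CC^*)^l$, and $S\times(\CC^*)^l$ is symplectic. If $X$ has a Pfaffian, the inverse of the new Pfaffian is $\nu\wedge d\log u_1\wedge\dots\wedge d\log u_l$.
\end{lemma}

\begin{proof}
The Hamiltonian field of a function $F$ is
\[
H_{F(\cdot,u)}+\sum_i(\partial_{h_i}F)\,u_i\frac{\partial}{\partial u_i}-\sum_iu_i\frac{\partial F}{\partial u_i}\,\partial_{h_i}.
\]
This gives the leaves, and the field has divergence zero for the stated form. On $S\times(\CC^*)^l$, the power $\hat\pi^{r+l}$ is a non-zero multiple of $\sigma_S\wedge\bigwedge_iu_i\,\partial/\partial u_i$.
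\end{proof}

\subsection{Log canonical centers and Frobenius splittings}\label{facts}
Let $Y$ be a normal variety, and let $\omega$ be a rational top form with $\operatorname{div}\omega=-B\le0$. The pair $(Y,B)$ is log canonical if $\omega$ has at most a simple pole along every prime divisor over $Y$. Its lc centers are then $Y$ and the images of the divisors along which $\omega$ has a pole. Equivalently, they are the images of the strata of the polar divisor on a log resolution, the whole resolution counting as a stratum. If $\omega$ has no pole along any divisor over $Y$, then $Y$ has canonical, hence rational, singularities. We use three known facts.

\begin{enumerate}
\item[(F1)] Vector fields and Poisson brackets lift to normalizations \cite{Sei,Kal}. Vector fields tangent to $B$ lift to the functorial log resolution, which is a composition of blow-ups with invariant centers; see \cite[Chapter 3]{Ko07} and \cite[\S4]{GKK}. Consequently, a vector field that preserves $\omega$ is tangent to every lc center.
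\item[(F2)] If $X$ is smooth and $(X,D)$ is log canonical, then each $x\in X$ lies in a unique minimal lc center, and this center is normal near $x$ \cite[Proposition 1.5, Theorem 1.6]{Ka97}.
\item[(F3)] If $(Y,B)$ is log canonical, a form that is logarithmic along $B$ outside codimension two is logarithmic on every log resolution. Over the locus where $(Y,B)$ is klt, it is regular \cite[Theorems 1.4 and 1.5]{GKKP}.
\end{enumerate}

In characteristic $p$ one has $\phi_\sigma(f)=C(f\nu)/\nu$, where $C$ is the Cartier operator on top forms \cite[\S1.3]{BK}. Thus $\sigma$ is Frobenius if and only if $C(\nu)=c\nu$ for a constant $c\neq0$. The operator $C$ kills exact forms. In coordinates it sends $z^a\bigwedge_id\log z_i$ to $z^{a/p}\bigwedge_id\log z_i$ if $p$ divides the multi-index $a$, and to zero otherwise. So $C$ preserves regularity along a divisor, preserves the property of having at most a simple pole, and commutes with residues. It strictly lowers any pole order greater than one.

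The next lemma is known: see \cite{HW} for (1), \cite{Sch} for (2), and \cite[Theorem D]{PY} for (3). We include the short proof.

\begin{lemma}\label{modp}
In almost all reductions, if $\sigma$ is Frobenius, then
\begin{enumerate}
\item the complex pair $(X,D)$ is log canonical;
\item the reduction of each lc center is compatibly split;
\item the structural fields are tangent to each compatibly split subvariety.
\end{enumerate}
\end{lemma}

\begin{proof}
Reduce a log resolution along with $X$. Since $C(\nu)=c\nu$ with $c\ne0$, all poles of $\nu$ on it are simple. This is (1). Suppose that $\nu$ has a simple pole along a divisor $E$ with center $Y$, and that $f$ vanishes on $Y$. Then $f\nu$ is regular along $E$, hence so is $C(f\nu)$, and $\phi_\sigma(f)$ vanishes on $Y$. This is (2).

For (3), normalize $\phi_\sigma(1)=1$. If $V$ preserves $\nu$, then $V(g)\nu$ is exact for all $g$, so $\phi_\sigma\circ V=0$. Let $I$ be a compatibly split ideal, let $f\in I$, and put $a=V(f)^{p-1}$. Then
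$V(f)=\phi_\sigma(aV(f))=-\phi_\sigma(fV(a))\in I$.
\end{proof}

\subsection{Singularities of $\TT$-leaf closures}
In this subsection $X$ has finitely many $\TT$-leaves and $(X,D)$ is log canonical. By (F1), every lc center $Y$ is the closure of a $\TT$-leaf $S$, and $\sigma_S$ extends to an anti-canonical section on the normalization $\Yn$. Let $B_Y$ be its zero divisor.

\begin{proposition}\label{adj}
Let $Y=\overline S$ be an lc center.
\begin{enumerate}
\item The pair $(\Yn,B_Y)$ is log canonical.
\item Let $\widetilde Y\to Y$ be a resolution that is an isomorphism over $S$, with $\widetilde Y\setminus S$ a simple normal crossings divisor. Then the forms \eqref{alpha} have logarithmic poles on $\widetilde Y$.
\item Suppose that $Y$ is the minimal lc center through $x$. Then, near $x$, the variety $Y$ is normal with canonical singularities and $B_Y=0$. Every closed algebraic $1$-form on the smooth locus of a neighborhood of $x$ in $Y$ is the differential of a holomorphic germ on $(Y,x)$.
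\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu\colon X'\to X$ be the functorial log resolution. Choose a stratum $\Sigma$ of the polar divisor of $\mu^*\nu$ that is minimal subject to $\mu(\Sigma)=Y$. The residue $\rho$ of $\mu^*\nu$ along $\Sigma$ is a non-zero logarithmic top form. By minimality its poles lie over the union $Y_1$ of the lc centers properly contained in $Y$. Since $Y_1$ is a union of $\TT$-leaves, it does not meet $S$.

Hence $\mu_*|\rho|^2$ is a non-zero locally finite measure on $S$. The lifted structural fields preserve $\rho$, so this measure is invariant under their flows. By local transitivity,
\begin{equation}\label{measure}
\mu_*|\rho|^2=c\,|\nu_S|^2\quad\text{on }S
\end{equation}
for a constant $c>0$.

Let $g\ne0$ be a local function on $Y$ that vanishes on $Y_1$. By \eqref{measure}, $|g|^{\epsilon}|\nu_S|^2$ is locally integrable on $Y$ for every $\epsilon>0$. Thus $\nu_S$ has at most a simple pole along any divisor over $Y$, which proves (1).

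The structural fields preserve $\sigma_S$, so they are tangent to $B_Y$. At a general point of $B_Y$, the tensors $\pi$ and $\partial_h$ are therefore logarithmic polyvector fields. Up to a constant, $\alpha_i$ is the contraction of the logarithmic form $\nu_S$ with $\pi^r\wedge\bigwedge_{j\neq i}\partial_{h_j}$. So it is logarithmic on $\Yn$ outside codimension two, and (2) follows from (F3).

In (3) we have $x\notin Y_1$, and $Y$ is normal near $x$ by (F2). By \eqref{measure}, $\nu_S$ is locally square integrable on $Y\setminus Y_1$, so it has no pole along any divisor over this open set. This gives the first assertion. By (F3), a closed $1$-form as in the statement extends to a resolution $q$. Since $R^1q_*\cO=0$, the exponential sequence gives $R^1q_*\mathbb Z=0$. So the form has a primitive near $q^{-1}(x)$, and the primitive descends by normality.
\end{proof}

The next lemma will show that a logarithmic $1$-form cannot take a non-zero constant value on a nilpotent vector field.

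\begin{lemma}\label{val}
Let $(R,\fm)$ be a domain that is a quotient of a formal power series ring over $\CC$. Let $\zeta$ be a derivation of $R$ that preserves $\fm$ and is nilpotent on $\fm/\fm^2$. Then $\Frac R$ has a valuation ring $V\supset R$ such that $\zeta(a)/a\in\fm_V$ for every non-zero $a\in\Frac R$.
\end{lemma}

\begin{proof}
Choose generators $x_1,\dots,x_N$ of $\fm$ with $\zeta(x_i)\in\sum_{j>i}\CC x_j+\fm^2$, and give $x_i$ the weight $N+i$. Let $I_k$ be the ideal generated by the monomials of weight at least $k$. Then $\zeta(I_k)\subset I_{k+1}$. So $\delta=t^{-1}\zeta$ is a derivation of the finitely generated $R$-algebra $\bigoplus_{k\in\mathbb Z}I_kt^{-k}$, and $\delta(t)=0$. By \cite{Sei}, $\delta$ preserves the normalization of this algebra.

The element $t$ is not a unit. Localizing the normalization at a minimal prime over $t$ gives a discrete valuation ring $V'$ preserved by $\delta$. Write $t=u\varpi^e$, with $u$ a unit and $\varpi$ a uniformizer. From $\delta(t)=0$ we get $\delta(\varpi)/\varpi\in V'$. Hence $\delta(a)/a\in V'$ for every non-zero $a$ in the fraction field, and $\zeta(a)/a\in tV'$. Take $V=V'\cap\Frac R$.
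\end{proof}

\subsection{Proof of Theorem A}
For (1), it remains to show that the closure of each $\TT$-leaf $Z$ is an lc center. By descending induction we assume this for all $\TT$-leaves of larger dimension. Taking the product with a torus preserves lc centers, so by Lemma \ref{extend} we may assume that $Z$ is symplectic.

Fix $x\in Z$, and let $Y=\overline S$ be the minimal lc center through $x$. It contains $Z$, and we must show that $\dim Y\le\dim Z$.

\smallskip
\emph{Step 1: a Poisson vector field vanishing on $Y$.}
Suppose that $S$ is not symplectic. By Proposition \ref{adj}(3), the form $\alpha_1$ of $S$ equals $dg$ near $x$, and we extend $g$ to a holomorphic germ on $X$. On $Y$ we have $\partial_{h_1}(g)=1$ and $H_f(g)=0$ for all $f$. This is impossible at $x$, because $\partial_{h_1}(x)\in\im\pi^\sharp_x$. So $S$ is symplectic. Since $B_Y=0$ near $x$, the bivector $\pi$ is non-degenerate on the smooth locus of $Y$ near $x$.

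Choose $h\in\ft$ outside the finitely many proper subspaces $\ft_{S'}$, where $S'$ runs over the non-symplectic $\TT$-leaves. On the smooth locus of $Y$ near $x$ we have $\partial_h=\pi^\sharp\beta$ with $\beta$ closed. By Proposition \ref{adj}(3), $\beta=df$. Extend $f$ to a holomorphic germ on $X$ and put
\[
\zeta=\partial_h-H_f .
\]
This vector field preserves $\pi$, is tangent to all $\TT$-leaves, and vanishes along $Y$.

\smallskip
\emph{Step 2: its formal center manifold.}
Let $\hat\cO$ be the completion of $\cO_{X,x}$, and let $\zeta_s$ be the semisimple part of $\zeta$. It is a derivation of $\hat\cO$ which, on each space of jets of functions or tensors, acts as a polynomial in $\zeta$ without constant term. So $\zeta_s$ commutes with $\zeta$, preserves $\pi$, and vanishes along $Y$. Choose formal coordinates with $\zeta_s(x_i)=\lambda_ix_i$, where $\lambda_i=0$ exactly for $i\le d$. Put
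\[
J=(x_{d+1},\dots,x_n),\qquad M=\Spec\hat\cO/J .
\]
The ideal $J$ is generated by $\zeta_s(\hat\cO)$. It is therefore $\zeta$-stable and contained in the ideal of $Y$. In particular,
\begin{equation}\label{dimY}
\dim Y\le d .
\end{equation}

\emph{Step 3: every point $\fp$ of $M$ maps to a symplectic $\TT$-leaf.}
Suppose that $\fp$ maps to a non-symplectic $\TT$-leaf $S'$. The closure $Y'$ of $S'$ contains $x$, hence $Z$, and $S'\ne Z$. So $Y'$ is an lc center by induction.

Let $\mathfrak q\subset\fp$ be a minimal prime over $J+I_{Y'}\hat\cO$, and put $R=\hat\cO/\mathfrak q$. In characteristic zero, a minimal prime over a $\zeta$-stable ideal is $\zeta$-stable. Thus $\zeta$ acts on $R$, and it acts nilpotently on the cotangent space because $J\subset\mathfrak q$. Let $V$ be given by Lemma \ref{val}. The generic point of $\Spec R$ maps to $S'$, so $\Spec V\to Y'$ lifts to a resolution $\widetilde Y'$ as in Proposition \ref{adj}(2).

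By the choice of $h$, one of the forms \eqref{alpha} on $S'$, say $\alpha$, satisfies $\alpha(\zeta)=\alpha(\partial_h)\in\CC^*$. At the center of $V$ on $\widetilde Y'$ we can write
\[
\alpha=\sum_ia_i\frac{dz_i}{z_i}+\sum_jb_j\,dw_j,
\]
where $a_i,b_j,z_i,w_j$ are regular and the $z_i$ are invertible on $S'$. These functions map to $V$, and the $z_i$ map to non-zero elements. Lemma \ref{val} now gives $\alpha(\zeta)\in\fm_V$, a contradiction.

\smallskip
\emph{Step 4: $M$ is symplectic.}
For $i\le d<j$, the bracket $\{x_i,x_j\}$ has $\zeta_s$-weight $\lambda_j\neq0$, so it lies in $J$. Thus the matrix of $\pi$ is block diagonal on $M$. Let $P=(\{x_i,x_j\})_{i,j\le d}$ be the first block.

Let $\fp\in M$ have residue field $\kappa$ and map to the $\TT$-leaf $S'$. Consider the vectors in $T_X\otimes\kappa=\kappa^n$ that annihilate $\fp$. They form a space of dimension $\dim\hat\cO/\fp$. This space lies in $\kappa^d$, and it lies in $T_{S'}\otimes\kappa$, which is the image of $\pi^\sharp$ by Step 3. So it lies in the image of $P$, and
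\[
\operatorname{rank}P(\fp)\ge\dim\hat\cO/\fp .
\]
At the generic point of $M$ this gives rank $d$, so $d$ is even. At a point of codimension one the rank is even and at least $d-1$, so it is again $d$. By Krull's principal ideal theorem, $\det P$ is a unit on $M$. Hence $d\le\operatorname{rank}\pi(x)=\dim Z$. With \eqref{dimY}, this proves (1).

\smallskip
For (2), Lemma \ref{modp}(1), (2) and part (1) show that all $\TT$-leaf closures are compatibly split. In almost all reductions, the reductions of the $\TT$-leaves partition $X$ into smooth subvarieties whose tangent spaces are spanned by structural fields. A compatibly split subvariety meets one of them in a dense open subset. By Lemma \ref{modp}(3) the two have the same dimension, so the subvariety is the closure of that leaf. \qed

\section{A general criterion for Frobenius Poisson $\TT$-Pfaffians}

In this section $X$ is projective. Apply Lemma \ref{extend} to the open $\TT$-leaf, and extend $\hat\pi$ to $X\times(\PP^1)^l$. The new Pfaffian divisor is the sum of the pull-back of $D$ and the divisors $u_i=0,\infty$. This does not change whether the divisor is nodal, whether the pair is log canonical, or whether the Pfaffian is Frobenius. It preserves the hypotheses of Theorem C and the existence of an effective ample divisor supported on $D$. Under the hypotheses of Theorem C, the new components have trivial Albanese variety.

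We may therefore assume that $\dim X=2m$ and $\sigma=\pi^m$. Then $\Omega=\pi^{-1}$ is a symplectic form on $X^\circ=X\setminus D$, and $\nu$ is a multiple of $\Omega^m$.

Let $X'\to X$ be a log resolution that is an isomorphism over $X^\circ$, and let $E=X'\setminus X^\circ$. By Deligne \cite{De}, global logarithmic forms are closed, and taking cohomology classes gives an isomorphism
\begin{equation}\label{deligne}
H^0(X',\Omega^q_{X'}(\log E))\cong F^qH^q(X^\circ,\CC).
\end{equation}
Under it, the forms with at most $j$ logarithmic factors correspond to the classes in $W_{q+j}$.

\subsection{Proof of Theorem B}
If $(X,D)$ is log canonical, then $D$ is nodal by the classification in codimension two \cite[Theorem 2.31]{Ko13}. The converse follows by taking the $m$-th power in the next proposition.

\begin{proposition}\label{logext}
If $D$ is nodal, then $\Omega\in H^0(X',\Omega^2_{X'}(\log E))$.
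\end{proposition}

\begin{proof}
Hamiltonian fields preserve $\sigma$, so they are tangent to $D$. Where $D$ has normal crossings, $\pi$ is therefore a section of $\wedge^2T_X(-\log D)$ whose top power generates the determinant. Hence $\Omega$ is logarithmic there.

Let $\Sigma\subset X$ be a general complete intersection surface of very ample divisors, and let $\Sigma^\circ=\Sigma\cap X^\circ$. Then $\Sigma$ lies in the normal crossings locus and $D\cap\Sigma$ is a nodal curve. So the class of $\Omega|_{\Sigma^\circ}$ lies in $F^2H^2(\Sigma^\circ)$. The map $H^2(X^\circ)\to H^2(\Sigma^\circ)$ is injective by the quasi-projective Lefschetz theorem \cite[Part II, \S1.2]{GM}, and it is strict for $F$. Hence $[\Omega]\in F^2H^2(X^\circ)$.

By \eqref{deligne} there is a logarithmic form $\Omega'$ on $X'$ with $[\Omega']=[\Omega]$. For every general $\Sigma$, the restriction of $\Omega-\Omega'$ is logarithmic and has class zero, so it vanishes. The tangent planes of these surfaces are dense among all tangent planes of $X$. Thus $\Omega=\Omega'$.
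\end{proof}

\subsection{The abelian variety of a Pfaffian}\label{abelian}
Assume the hypotheses of Theorem C. Let $(W,\Delta)\to(X,D)$ be a $\QQ$-factorial dlt modification \cite[Theorem 1.34]{Ko13}. It is an isomorphism over $X^\circ$, the divisor $\Delta$ is the reduced complement of $X^\circ$, and $\nu$ trivializes $K_W+\Delta$.

We recall dlt adjunction \cite[\S4.2]{Ko13}. Each stratum $Y$ of $\Delta$ is normal and carries a dlt pair $(Y,\Delta_Y)$, whose lc centers are the strata contained in $Y$. The residue of $\nu$ trivializes $K_Y+\Delta_Y$, so $\Delta_Y$ is an integral divisor. In particular, a minimal stratum has canonical singularities and trivial canonical divisor. We use the following observation several times.

\begin{lemma}\label{birab}
A projective variety with canonical singularities and trivial canonical divisor that is birational to an abelian variety is isomorphic to it.
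\end{lemma}

\begin{proof}
The birational map to the abelian variety is a morphism, because the singularities are rational. It is crepant and its target is smooth. So it contracts no divisor, and it is an isomorphism by purity of the exceptional locus.
\end{proof}

\begin{proposition}\label{stratum}
Every stratum $A$ of $\Delta$ of least dimension is an abelian variety, and it satisfies Theorem C(2).
\end{proposition}

\begin{proof}
Choose $X'$ to dominate $W$ and to be an isomorphism over the simple normal crossings locus of $(W,\Delta)$. The strata of the polar divisor of $\nu$ on $X'$ then map birationally to the strata of $\Delta$. Let $A'$ be the one over $A$.

Deligne's splitting $H^*(X^\circ,\CC)=\bigoplus I^{a,b}$ is functorial and compatible with tensor products, hence with cup products; see \cite[\S3.1]{PS}. In degree two, $I^{2,0}=H^0(X',\Omega^2_{X'})=0$. So Proposition \ref{logext} and \eqref{deligne} give a decomposition into logarithmic forms
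\[
\Omega=\Omega_2+\Omega_1,\qquad \Omega_j\in I^{2,j}.
\]
The product $\Omega_2^{m-j}\Omega_1^j$ lies in $I^{2m,2m-j}$. But $F^{2m}H^{2m}(X^\circ)\subset H^0(X,K_X+D)$ is one-dimensional. Hence exactly one of these products is non-zero, say for $j=g$, and
\begin{equation}\label{nu}
\nu=c\,\Omega_2^{m-g}\wedge\Omega_1^{g}\in I^{2m,2m-g}.
\end{equation}
The greatest number of logarithmic factors of $\nu$ is thus $2m-g$, so $\dim A=g$.

The form $\Omega_1$ has at most one logarithmic factor, so its residues $\beta_i$ along the components $E_i$ of $E$ are holomorphic $1$-forms. The double residues of $\Omega_2$ are constants. To obtain $2m-g$ logarithmic factors in \eqref{nu}, one must take two from each $\Omega_2$ and one from each $\Omega_1$. So the non-zero form $\Res_{A'}\nu$ is a linear combination of products of $g$ of the forms $\beta_i|_{A'}$. Hence the Albanese map of $A'$ is generically finite. Since $A'$ has Kodaira dimension zero, this map is surjective with connected fibres \cite[Theorem 1]{Ka81}, so it is birational. By Lemma \ref{birab}, $A$ is an abelian variety. Moreover, the forms $\beta_i|_{A'}$ span $H^{1,0}(A)$.

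Let $N=\operatorname{gr}^W_3H^2(X^\circ,\QQ)$. The residues define morphisms of Hodge structures $N\to H^1(E_i)(-1)$, and we have just shown that $H^1(A)(-1)$ is a quotient of a power of $N$. An element of $I^{2,1}$ with no residue along the strict transforms $D_j'$ of the components of $D$ is a regular $2$-form on $X$, hence zero. So $N$ embeds in $\bigoplus_jH^1(D_j')(-1)$. This proves the assertion about isogeny factors.
\end{proof}

\subsection{Proof of Theorem C}
Let $A$ be as in Proposition \ref{stratum}. It remains to prove (1). In a reduction, $C$ preserves the line $H^0(X,K_X+D)$, so $C(\nu)=c\nu$ for a constant $c$. In almost all reductions, the residue of $\nu$ along $A$ is a non-zero invariant top form $\nu_A$. Since $C$ commutes with residues, $C(\nu_A)=c\nu_A$. An abelian variety is ordinary if and only if the Cartier operator is non-zero on its invariant top forms. Thus $c\ne0$ if and only if $A$ is ordinary. \qed

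\section{Frobenius splittings of Fano $\TT$-Poisson varieties}

\subsection{Minimal strata and elliptic curves}
The following proposition does not involve Poisson structures. Its proof moves a curve along the $\PP^1$-links of Koll\'ar \cite[\S4.4]{Ko13}. Case 2 is a variant of the theorem of Koll\'ar, Miyaoka and Mori \cite{KMM} that a relative anti-canonical divisor is not ample.

\begin{proposition}\label{elliptic}
Let $(W,\Delta)$ be a projective $\QQ$-factorial dlt pair with $\Delta$ reduced and $K_W+\Delta\sim0$. Assume that $\Delta$ supports an effective ample Cartier divisor $L$, and that the strata of least dimension are abelian varieties. Then they are isogenous to products of elliptic curves.
\end{proposition}

\begin{proof}
Let $g$ be the least dimension of a stratum, and suppose that the conclusion fails. Consider the irreducible curves $\Gamma$ that lie in a $g$-dimensional stratum $A$, inside a translate of a simple abelian subvariety $B\subset A$ with $\dim B\geq2$. Choose one for which the positive integer $L\cdot\Gamma$ is minimal. We may replace $\Gamma$ by a general translate in $A$. Let $\gamma\colon\widetilde\Gamma\to\Gamma$ be the normalization.

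Some component $\Delta_i$ of $\Delta$ has $\Delta_i\cdot\Gamma>0$. It meets $A$, so it contains $A$. Omitting $\Delta_i$ from the components through $A$ gives a stratum $Y\supset A$ of dimension $g+1$. The components of $\Delta_Y$ are disjoint abelian varieties. So $(Y,\Delta_Y)$ is plt, $K_Y+\Delta_Y\sim0$, and
\[
A\cdot\Gamma=\Delta_i\cdot\Gamma>0\quad\text{on }Y .
\]
On any crepant plt model, the components of the boundary are again the same abelian varieties, by adjunction and Lemma \ref{birab}. We replace $Y$ by a small $\QQ$-factorialization, on which $L$ is nef and big. Since the different on $A$ vanishes, $Y$ is smooth along $A$ outside codimension two in $A$.

Run the minimal model program for $K_Y+\Delta_Y-\epsilon A\equiv-\epsilon A$ \cite{BCHM}. Each step is crepant for $(Y,\Delta_Y)$ and contracts an $A$-positive ray. It contracts neither $A$ nor a boundary component disjoint from $A$, so the pair stays plt. No flip occurs: the flipped curves would be $A$-negative, hence contained in $A$, whereas a generically finite morphism from an abelian variety is finite. We obtain morphisms
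\[
Y\longrightarrow Y_1\longrightarrow S,
\]
where the first is birational and the second is a Mori fibre space for which $A$ is relatively ample. As $\Gamma$ is a general translate, $A\cdot\Gamma>0$ on $Y_1$ too.

\smallskip
\emph{Case 1: $\dim S=g$.}
A general fibre $\ell$ of $Y\to S$ is a smooth rational curve with $\Delta_Y\cdot\ell=2$. The map $A\to S$ is finite of degree one or two. In degree one, a second component $A^*$ of $\Delta_Y$ maps isomorphically to $S$, and we let $\iota\colon A\to A^*$ be the isomorphism over $S$. In degree two, we let $\iota$ be the covering involution of $A$. If this involution has a fixed divisor, that divisor is a union of fibres of a homomorphism from $A$ to an elliptic curve. Such a homomorphism kills $B$. So in all cases the general translate $\Gamma$ misses the fixed points of $\iota$ and the singular points of $Y$. Along $\Gamma$, the map $A\to S$ is therefore \'etale and $Y\to S$ is smooth.

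Let $\Sigma$ be the minimal resolution of the component of $\widetilde\Gamma\times_SY$ that dominates $\widetilde\Gamma$. It is a ruled surface with disjoint sections $s_1$ and $s_2$, given by $\gamma$ and $\iota\gamma$. Near $s_1$ the pull-back of $A$ is $s_1$, so $s_1^2=A\cdot\Gamma>0$. We can write
\[
s_1-s_2\equiv N+\lambda\ell,
\]
where $N$ is supported on the fibre components that miss $s_1$. Intersecting with $s_1$ gives $\lambda=s_1^2>0$. These components have a negative definite intersection matrix, and each of them satisfies $N\cdot G=-s_2\cdot G\le0$. Hence $N$ is effective. Since $L$ is nef and $L\cdot\ell>0$, we get $L\cdot\iota(\Gamma)<L\cdot\Gamma$. This contradicts the choice of $\Gamma$.

\smallskip
\emph{Case 2: $\dim S<g$.}
Any other boundary component on $Y_1$ would contain a curve in a fibre, and would then meet $A$. So $K_{Y_1}+A\sim0$. A general fibre $F$ of $Y_1\to S$ is a klt Fano variety of dimension $e\ge2$. Its anti-canonical divisor $A\cap F$ is a fibre of a morphism from $A$, so it is a union of translates of an abelian subvariety. By Kawamata--Viehweg vanishing on $F$, it is connected, and $H^1(\cO_{A\cap F})=0$ if $e\geq3$. Hence $e=2$ and $S=A/E_0$ for an elliptic curve $E_0$.

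Let $q\colon Z=\widetilde\Gamma\times_SY_1\to\widetilde\Gamma$, and let $A_Z$ be the pull-back of $A$. The map $A\times\widetilde\Gamma\to S$, $(a,c)\mapsto a+\gamma(c)$, is smooth, and $Z$ is a general fibre of $(A\times\widetilde\Gamma)\times_SY_1\to A$. So $Z$ is a klt threefold, and
\[
K_Z+A_Z\sim q^*K_{\widetilde\Gamma},\qquad A_Z\cong\widetilde\Gamma\times E_0 .
\]
The class of $A_Z|_{A_Z}$ is pulled back from $B\times E_0$. Since $\operatorname{Hom}(B,E_0)=0$, it is a sum of classes from the two factors. It has positive degree on $\widetilde\Gamma$ and on $E_0$, so it is ample. Thus $A_Z$ is nef and big, and $H^1(Z,K_Z+A_Z)=0$ by Kawamata--Viehweg vanishing. But this group contains $H^1(\widetilde\Gamma,K_{\widetilde\Gamma})\neq0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem D}
If $\sigma$ is Frobenius in a dense set of reductions, then $D$ is nodal by Lemma \ref{modp}(1) and Theorem B.

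Conversely, assume that $D$ is nodal. Since $X$ is Fano, Theorem C applies, and we use the notation of \S\ref{abelian}. Choose an effective ample divisor $L_0$ with the same support as $D$. Since $X$ is smooth, there is an effective exceptional divisor $G$ on $W$ such that $-G$ is ample over $X$. Subtracting $G$ from a large multiple of the pull-back of $L_0$ gives an effective ample divisor supported on $\Delta$. By Propositions \ref{stratum} and \ref{elliptic}, $A$ is isogenous to a product $E_1\times\dots\times E_g$ of elliptic curves. Theorem C(1) now gives the stated criterion.

It remains to find, in each non-empty open subset of $\Spec\Lambda$, a closed point where all $E_i$ are ordinary. Choose a point of that subset with values in a number field $K$. Enlarge $K$ so that all endomorphisms of the specialized curves are defined over it. Each of them is then ordinary at a set of primes of $K$ of density one, by Deuring's theorem in the case of complex multiplication and by \cite[\S8]{Se} otherwise. So they are simultaneously ordinary at a set of primes of density one. For data over $\QQ$, the rational primes below these form a set of positive lower density. \qed

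\subsection{Proof of Theorem E}
By Theorem B, $(X,D)$ is log canonical. The components of $D$ are $\TT$-leaf closures. So the next proposition shows that $A=0$ in Theorem C, and hence that $\sigma$ is Frobenius in almost all reductions. Theorem E then follows from Theorem A(2).

\begin{proposition}
Let $X$ be a projective $\TT$-Poisson variety with finitely many $\TT$-leaves. Assume that $(X,D)$ is log canonical and that $D$ supports an effective ample divisor $L$. Then a resolution of a $\TT$-leaf closure has no non-zero holomorphic $1$-form.
\end{proposition}

\begin{proof}
For a local equation $f$ of $L$, put $v_f=H_f/f$. This vector field is regular, because the components of $D$ are Poisson subvarieties. It is locally Hamiltonian outside $D$, so it preserves $\nu$. By (F1) and Theorem A(1), it is tangent to every $\TT$-leaf closure. For a unit $u$,
\begin{equation}\label{cocycle}
v_{uf}=v_f+\pi^\sharp(d\log u).
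\end{equation}
A closed $\TT$-leaf $Z$ has a $\TT$-fixed point, so it is symplectic. By \eqref{cocycle}, the forms $(\pi^\sharp)^{-1}(v_f|_Z)$ define a holomorphic connection on the ample line bundle $\cO(L)|_Z$. Hence every closed $\TT$-leaf is a point, and $v_f$ vanishes there.

Let $Y=\overline S$ be a $\TT$-leaf closure, and let $\beta$ be a holomorphic $1$-form on the functorial resolution $\widetilde Y$ of $\Yn$. Each function $\beta(\partial_h)$ is constant, and it is zero because $\TT$ has a fixed point on $\widetilde Y$. So it suffices to show that the vector field $\eta=\pi^\sharp\beta$ on $\Yn$ is zero. Note that $\eta$ preserves $\nu_S$, since $\beta$ is closed.

We may assume that the pull-back $\mathcal L$ of $\cO(L)$ to $\Yn$ is very ample. The functions $\beta(v_f)$ descend to $\Yn$, and by \eqref{cocycle} the formula
\[
\nabla(g\cdot f^{-1})=\big(\eta(g)+g\,\beta(v_f)\big)\cdot f^{-1}
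\]
defines a lift of $\eta$ to $\mathcal L$. Thus $\nabla$ lies in the Lie algebra of the linear algebraic group $\operatorname{Aut}(\Yn,\mathcal L)\subset GL(H^0(\mathcal L))$. Let $H$ be the smallest algebraic subgroup whose Lie algebra contains $\nabla$. It is connected and commutative, and it preserves $\nu_S$.

Consider a subgroup $\mathbb G_a$ or $\mathbb G_m$ of $H$ that acts non-trivially on $\Yn$. By Rosenlicht's theorem, $\Yn$ is equivariantly birational to a product $\PP^1\times Q$ with the action on the first factor. In the two cases, $\nu_S$ has the form $dt\wedge\theta$ or $d\log t\wedge\theta$, with $\theta$ a rational form on $Q$. The first has a double pole at $t=\infty$, contrary to Proposition \ref{adj}(1). So $H$ is a torus. The second shows that, for any one-parameter subgroup of $H$, the closure of the set of limits of general points is an lc center of $(\Yn,B_Y)$.

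Let $\chi$ be a vertex of the weight polytope of $H$ on $H^0(\mathcal L)$. Choose a one-parameter subgroup that singles out $\chi$, and let $\Sigma$ be the resulting lc center. Then $H$ fixes $\Sigma$ pointwise, and at each point of $\Sigma$ some section of weight $\chi$ is non-zero. Applying $\nabla$ to such sections gives
\[
\chi(\nabla)=\beta(v_f)\quad\text{on }\Sigma .
\]
By (F1), the image of $\Sigma$ in $X$ is a union of $\TT$-leaves. So it contains a closed $\TT$-leaf $\{x\}$. Let $y\in\Sigma$ lie over $x$. The field $v_f$ vanishes at $x$, hence at $y$. It also has a zero on $\widetilde Y$ over $y$. Indeed, in the blow-up of an invariant center, the fibre over a zero is a closed subset of a projective space that is invariant under a linear flow, and Borel's fixed point theorem applies. Hence $\beta(v_f)(y)=0$, and $\chi(\nabla)=0$.

This holds for every vertex, so every weight vanishes on $\nabla$. Thus $\nabla=0$ and $\eta=0$.
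\end{proof}

\subsection{Examples}

\begin{example}\label{ex-FO}
Let $E\subset\PP^{2m}$ be an elliptic normal curve, and let $\pi$ be the Feigin--Odesskii bracket $q_{2m+1,1}$ studied in \cite[\S8]{GP}. The divisor $D$ is the secant hypersurface of $E$. It is smooth outside codimension three in $\PP^{2m}$, and it is birational to a projective bundle over $\operatorname{Sym}^mE$. By Theorem C, $A$ is isogenous to a power of $E$.

The zero locus of $\pi$ is $E$, and the modular vector field $H_f/f$, where $f$ is a local equation of $D$, has no zero on $E$. By (F1), no point is an lc center, so $A\neq0$. Hence, in almost all reductions, the secant hypersurface defines a Frobenius splitting of $\PP^{2m}$ if and only if $E$ is ordinary. For $m=1$ this is the classical statement about plane cubics.
\end{example}

\begin{example}
Let $\CC^*$ act diagonally on $\PP^1\times\PP^1$, and let $\pi=x^2\partial_x\wedge\partial_y$. There are finitely many $\TT$-leaves, but $D$ is not reduced. So the nodal hypothesis cannot be dropped from Theorem E.
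\end{example}

\begin{example}\label{ex-sing}
Consider the surface $xy=(1+z)^2$, $z\neq0$, with the Poisson structure inverse to $\nu=d\log x\wedge d\log z$. Its symplectic leaves are the smooth locus and the singular point. We have $C(\nu)=\nu$. But $\nu$ generates the canonical sheaf and the surface is strongly $F$-regular, so the singular point is not compatibly split. Thus Theorem A requires $X$ to be smooth.
\end{example}

\end{document}
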